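\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Extension sets in the Lie ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{A-M} J.~Agler and J.E.~McCarthy proved that a relatively polynomially convex subset of the bidisc, from which polynomials extend with preservation of the supremum norm, is a holomorphic retract. The bidisc is the Lie ball $L_2$, and the same result is known for $L_3$. We prove it for the Lie ball of every dimension and list the sets which occur. We also show that in an arbitrary bounded symmetric domain such a set is a connected complex submanifold.
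\end{abstract}

\maketitle

\section{Introduction}
Let $D\subset\CC^N$ be a bounded domain and let $V\subset D$ be non-empty. Write $\|f\|_V=\sup_V|f|$. We call $V$ an \emph{extension set} if every polynomial $p$ agrees on $V$ with a function $F$, holomorphic in $D$, such that $\|F\|_D=\|p\|_V$. If $V$ is a \emph{retract}, i.e., there is a holomorphic $r:D\to V$ with $r|_V=\id$, then one can take $F=p\circ r$. The question whether there are other extension sets goes back to W.~Rudin \cite{Rud}. As usual in this problem, we assume that $V$ is \emph{relatively polynomially convex}: the polynomial hull $\widehat V$ of $\overline V$ satisfies $\widehat V\cap D=V$. Algebraic subsets of $D$ have this property. Some assumption of this kind is necessary (see Remark~\ref{rem:grid}).

Let $\DD$ be the unit disc, $\TT$ the unit circle, $\rho$ the Poincar\'e distance, and $c_D$ the Carath\'eodory distance of $D$. An analytic subset $V$ of $D$ is a \emph{Carath\'eodory set} if
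$$
\rho(p(z),p(w))\le c_D(z,w),\quad z,w\in V,
$$
for every polynomial $p$ with $\|p\|_V<1$. The notion comes from \cite{K-Z}; our condition holds whenever $c_V=c_D$ on $V\times V$. A \emph{complex geodesic} is a holomorphic map $\DD\to D$ with a holomorphic left inverse $D\to\DD$, or the image of such a map. A set is \emph{totally geodesic} if any two of its points lie on a complex geodesic contained in it.

In 2003 J.~Agler and J.E.~McCarthy \cite{A-M} proved that relatively polynomially convex extension sets in the bidisc are retracts. \L.~Kosi\'nski and J.E.~McCarthy \cite{K-M1} did the same for the Euclidean ball, and K.~Maciaszek \cite{Mac} treated the ball of symmetric $2\times2$ matrices. On the other hand, the symmetrized bidisc contains singular extension sets \cite{A-L-Y}, and the tridisc contains a Carath\'eodory set which is not a retract \cite{K-Z}. Recently Kosi\'nski and McCarthy \cite{K-M2,K-M3} studied algebraic Carath\'eodory sets in polydiscs and proved that they are totally geodesic.

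For $z,w\in\CC^n$ put $z\bullet w=\sum z_jw_j$, $\langle z,w\rangle=z\bullet\bar w$ and $|z|^2=\langle z,z\rangle$. The \emph{Lie ball} $L_n$, or the Cartan domain of type four, is the unit ball of the norm
$$
\|z\|^2=|z|^2+\sqrt{|z|^4-|z\bullet z|^2}.
$$
The domains $L_2$, $L_3$, $L_4$ are linearly equivalent to the bidisc, the ball of symmetric $2\times2$ matrices, and the ball of all $2\times2$ matrices. G.~Ghosh and W.~Zwonek \cite{G-Z} described the retracts of $L_3$ and, together with \cite{Mac}, its extension sets. They observed that their method does not apply for $n\ge4$, where the Euclidean balls
$$
M_k=\{(z_1,iz_1,\dots,z_k,iz_k,0,\dots,0)\}\cap L_n,\quad 2k\le n,
$$
give retracts of a new kind.

Our main result solves the extension problem in all Lie balls.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $V\subset L_n$ be relatively polynomially convex. The following conditions are equivalent:
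\begin{enumerate}
\item $V$ is an extension set;
\item $V$ is a Carath\'eodory set;
\item up to an automorphism of $L_n$, the set $V$ is a point, a complex geodesic, $L_k\times\{0\}$ with $2\le k\le n$, or $M_k$ with $4\le2k\le n$;
\item $V$ is a retract of $L_n$.
\end{enumerate}
\end{theorem}

The first half of the proof works in every bounded symmetric domain.

\begin{theorem}\label{thm:general}
Let $V$ be a relatively polynomially convex extension set, or Carath\'eodory set, in a bounded symmetric domain $\Omega$ in its standard convex realization. Then $V$ is a connected complex submanifold. If $\dim V=1$, then $V$ is a complex geodesic. If $\Omega$ has rank at most two, then $V$ is totally geodesic.
\end{theorem}

Neither theorem assumes that $V$ is algebraic. In the last section we also treat products of two balls, and we show that among domains of tube type the implication (2)$\Rightarrow$(4) holds exactly in rank at most two.

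The strategy is taken from A.~Edigarian \cite{Edi}. He proved the Lempert theorem for the $2$-proper images of the Lie balls by moving two given points, with an automorphism, into a three-dimensional retract. We use this reduction twice. First we move two points of $V$ into a slice which, in the Lie ball, is a disc or a bidisc. An extremal measure for these points has to live on the slice, and this forces $V$ to meet the slice in at least a curve. Next we show that a counterexample to Theorem~\ref{thm:main} would meet a copy of $L_3$ in a curved surface with infinitely many circles through a point. A local computation excludes such a surface.

\section{The group of automorphisms and the slices}
We recall the Jordan description of a bounded symmetric domain $\Omega$ (see \cite{Loos}, Chapters 3, 4, 6 and 9). The domain is the unit ball of a norm $\|\cdot\|$ on a space $Z=\CC^N$ with a triple product $\{x,y,z\}$. A \emph{subtriple} is a complex subspace closed under this product, and a \emph{tripotent} is a vector $e\ne0$ with $\{e,e,e\}=e$. For a tripotent $e$ we have the subtriples
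$$
Z_0(e)=\{u\in Z:\{e,e,u\}=0\},\qquad S_e=\CC e\oplus Z_0(e).
$$
We call $S_e$ a \emph{slice}, and we always write its points as $\lambda e+u$ with $u\in Z_0(e)$. The following facts are standard.

\begin{itemize}
\item[(A)] $\|\lambda e+u\|=\max\{|\lambda|,\|u\|\}$. Thus $S_e\cap\Omega=\DD\times\Omega_e$, where $\Omega_e=Z_0(e)\cap\Omega$. There is a linear functional $\ell_e$ of norm one on $Z$ such that $\ell_e(\lambda e+u)=\lambda$, and such that every $z\in\overline\Omega$ with $|\ell_e(z)|=1$ belongs to $S_e$.
\item[(B)] Every $z\ne0$ can be written uniquely as $\|z\|e+u$, where $e=e(z)$ is a tripotent, $u\in Z_0(e)$ and $\|u\|<\|z\|$. The tripotent $e(z)$ lies in every subtriple containing $z$. We put $S(z)=S_{e(z)}$.
\item[(C)] $c_\Omega(0,z)=\tanh^{-1}\|z\|$. Automorphisms of $\Omega$ extend holomorphically to a neighbourhood of $\overline\Omega$, and those fixing $0$ are linear. There are automorphisms $g_a$, real-analytic in $a\in\Omega$, with $g_a(0)=a$ and $g_0=\id$. If $a$ lies in a subtriple $U$, then $g_a$ restricts to the corresponding automorphism of $U\cap\Omega$. For $U=S_e$ this restriction is a product of automorphisms of $\DD$ and of $\Omega_e$.
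\end{itemize}

\begin{lemma}\label{lem:smaller}
Let $y=\lambda e+u\in S_e$ and $\|u\|=|\lambda|\ne0$. Then $S(y)\subsetneq S_e$, and every point $\lambda'e+u'$ of $S(y)$ satisfies $\|u'\|\ge|\lambda'|$. If $\Omega$ has rank at most two, then $S(y)=\CC y$.
\end{lemma}

\begin{proof}
Put $\omega=\lambda/|\lambda|$ and $c=e(u)\in Z_0(e)$. Then $e(y)=\omega e+c$ and $Z_0(e(y))=Z_0(e)\cap Z_0(c)$. So the points of $S(y)$ are $\zeta\omega e+(\zeta c+w)$ with $w\in Z_0(e)\cap Z_0(c)$, and $\|\zeta c+w\|\ge|\zeta|$ by (A). In particular $e\notin S(y)$. In rank at most two we have $Z_0(e)\cap Z_0(c)=\{0\}$.
\end{proof}

Let $M$ be a complex submanifold through $0$ and let $E=T_0M$. Its \emph{second fundamental form} at $0$ is the quadratic map $\II:E\to Z/E$ given by
$$
\II(\gamma'(0))=\gamma''(0)+E
$$
for holomorphic curves $\gamma$ in $M$ with $\gamma(0)=0$. We say that a submanifold $M$ is \emph{flat at} $y\in M$ if this form vanishes for $g_y^{-1}(M)$. By (C), flatness is invariant under automorphisms. The Christoffel symbols of the Bergman metric vanish at $0$, so flatness means that the Riemannian second fundamental form vanishes. The description of such submanifolds is classical (see \cite{Loos}, \cite{Sat}).

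\begin{itemize}
\item[(D)] If a connected closed complex submanifold of $\Omega$ contains $0$ and is flat at every point, then it equals $E\cap\Omega$ for a subtriple $E$.
\end{itemize}

Now let $\Omega=L_n$. Here
\begin{equation}\label{eq:triple}
\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-(x\bullet z)\bar y,
\end{equation}
and the linear automorphisms are the maps $z\mapsto\eta Az$ with $\eta\in\TT$ and $A\in\mathrm O_n(\RR)$. By such a map every $z\ne0$ can be moved to $(a,ib,0,\dots,0)$ with $a\ge b\ge0$ (see \cite{Edi}, Section 2). If $b=0$, then $e(z)=(1,0,\dots,0)$ and $Z_0(e(z))=\{0\}$. If $b>0$, then $e(z)=\frac12(1,i,0,\dots,0)$ and $Z_0(e(z))=\CC\overline{e(z)}$. In both cases
\begin{equation}\label{eq:slice}
S(z)=\spn\{z,\bar z\}.
\end{equation}

We also need the projective form of the automorphisms. Consider the quadric
$$
Q=\{[\xi_0:\xi:\xi_\infty]\in\PP^{n+1}:\xi_0\xi_\infty=\xi\bullet\xi\},
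$$
the embedding $\iota(z)=[1:z:z\bullet z]$ of $\CC^n$ in $Q$, and the involution $\tau[\xi_0:\xi:\xi_\infty]=[\bar\xi_\infty:\bar\xi:\bar\xi_0]$. We put $\infty=\tau(\iota(0))=[0:0:1]$. Every automorphism of $L_n$ is induced by a projective transformation which preserves $Q$ and commutes with $\tau$ (see \cite{Hua}, \cite{Sat}). In particular it is conformal: its derivative multiplies the form $v\bullet v$ by a non-zero scalar.

\section{The properties of Carath\'eodory sets}
In this section $\Omega$ is any bounded symmetric domain. We begin with a known observation (cf. \cite{A-M}, \cite{K-M1}).

\begin{lemma}\label{lem:basic}
A relatively polynomially convex extension set is a Carath\'eodory set. The class of relatively polynomially convex Carath\'eodory sets is invariant under automorphisms of $\Omega$.
\end{lemma}

\begin{proof}
Let $V$ be such an extension set and let $z\in\Omega\setminus V$. Take a polynomial $p$ with $|p(z)|>\|p\|_V$ and its norm-preserving extension $F$. Then $F-p$ vanishes on $V$ but not at $z$. Hence $V$ is analytic. The required inequality follows by applying the definition of $c_\Omega$ to the extensions. For the second statement note that, if $p$ is a polynomial and $g$ is an automorphism, then $p\circ g$ is a uniform limit of polynomials on $\overline\Omega$.
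\end{proof}

For the rest of the section $V$ is a relatively polynomially convex Carath\'eodory set. The next lemma ties $V$ to the slices. For balanced pairs in the bidisc it is due to Agler and McCarthy \cite{A-M} (see also \cite{Tho}), and a related duality argument is used in \cite{K-M1}.

\begin{lemma}\label{lem:measure}
Assume that $0\in V$.
\begin{enumerate}
\item If $z\in V\setminus\{0\}$, then $z$ is not an isolated point of $V\cap S(z)$.
\item If $\gamma$ is a holomorphic curve in $V$ with $\gamma(0)=0$ and $\gamma'(0)=v\ne0$, then $0$ is not an isolated point of $V\cap S(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) put $t=\|z\|$, $e=e(z)$, $a=z$ and
$$
\Lambda(p)=\frac{p(z)-(1-t^2)p(0)}{t}.
$$
If $\|p\|_V<1$, then $\rho(p(0),p(z))\le\rho(0,t)$. So there is a holomorphic $f:\DD\to\DD$ with $f(0)=p(0)$ and $f(t)=p(z)$. The number $\Lambda(p)$ is the value at $t$ of the Poisson integral of $\bar\zeta f(\zeta)$, and therefore $|\Lambda(p)|\le1$.

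In case (2) assume that $\|v\|=1$, and put $e=e(v)$, $a=0$ and $\Lambda(p)=p'(0)v$. If $\|p\|_V<1$, then $\rho(p(0),p(\gamma(\zeta)))\le\tanh^{-1}\|\gamma(\zeta)\|$. Letting $\zeta\to0$ we get $|\Lambda(p)|\le1$ again.

In both cases $\Lambda(\ell_e)=1$. By the Hahn--Banach theorem, $\Lambda$ is represented on polynomials by a measure $\mu$ on $\overline V$ of total variation at most one. Since $\int\ell_e\,d\mu=1$, we have $|\ell_e|=1$ on the support of $\mu$. By (A), this support is contained in $K\cap\partial\Omega$, where $K=\widehat V\cap S_e$.

The compact set $K$ is polynomially convex and $K\cap\Omega=V\cap S_e$. Suppose that $a$ is isolated in it. The function equal to $\ell_e$ near $a$ and to $0$ near $K\setminus\{a\}$ is holomorphic near $K$. By the Oka--Weil theorem it is the limit of polynomials $p_k$, uniformly on a neighbourhood of $K$. Then $\Lambda(p_k)\to1$ and $\int p_k\,d\mu\to0$, a contradiction.
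\end{proof}

If $V$ meets a slice only in a curve, this curve is a geodesic. The proof is a connectedness argument in the spirit of \cite{A-M}.

\begin{prop}\label{prop:curve}
Let $0,z\in V$, $z\ne0$, $e=e(z)$ and $Y=V\cap S_e$. Assume that $C$ is a one-dimensional irreducible component of $Y$ containing $z$. Then
$$
C=\{\lambda e+h(\lambda):\lambda\in\DD\}
$$
for a holomorphic $h:\DD\to\Omega_e$ with $h(0)=0$. In particular, $C$ is a complex geodesic through $0$ and $z$.
\end{prop}

\begin{proof}
For points $y=\lambda e+u$ and $y'=\lambda'e+u'$ of $Y$ put
$$
\delta(y,y')=\rho(\lambda,\lambda')-c_{\Omega_e}(u,u').
$$
Let $C'$ be the set of points of $C$ which lie on no other component of $Y$. The set $C\setminus C'$ is discrete, so $C'\setminus\{y\}$ is connected and dense in $C$ for every $y$.

We claim that if $y\in Y$ and $\delta(y,\cdot)$ is positive somewhere on $C$, then it is positive on $C'\setminus\{y\}$. By (C) and Lemma~\ref{lem:basic} we may assume that $y=0$. It suffices to exclude a point $y'\in C'\setminus\{0\}$ with $\delta(0,y')=0$. For such a point $S(y')\subset S_e$ by Lemma~\ref{lem:smaller}, and $y'$ is not isolated in $V\cap S(y')$ by Lemma~\ref{lem:measure}. Since $Y=C$ near $y'$ and $C$ is an irreducible curve, we get $C\subset S(y')$. Now Lemma~\ref{lem:smaller} gives $\delta(0,\cdot)\le0$ on $C$, a contradiction. This proves the claim.

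We have $\delta(0,z)>0$. By the claim, $\|u\|\le|\lambda|$ on $C$. Hence $\ell_e:C\to\DD$ is proper, and so it is a finite branched covering of $\DD$. The only possible point over $0$ is $0$, so $0\in C$.

For $y\in C'\setminus\{0\}$ we have $\delta(y,0)>0$. By the claim again, $\ell_e(y')\ne\ell_e(y)$ for all $y'\in C'\setminus\{y\}$. Thus the covering has one sheet and $C$ is a graph over $\DD$. The functional $\ell_e$ is a left inverse of its parametrization.
\end{proof}

In general we obtain enough geodesics for a maximum principle.

\begin{prop}\label{prop:max}
Let $0,z\in V$, $t=\|z\|>0$, and let $f$ be holomorphic in $\Omega$. Then there is a holomorphic $\phi:\DD\to V$ with $\phi(0)=0$ and $|f(z)|\le|f(\phi(t))|$.
\end{prop}

\begin{proof}
We use induction on $\dim S(z)$. Put $e=e(z)$ and $Y=V\cap S_e$. By Lemma~\ref{lem:measure}, $\dim_zY\ge1$. If $\dim_zY=1$, then Proposition~\ref{prop:curve} gives $\phi$ with $\phi(t)=z$.

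If $\dim_zY\ge2$, then $Y\cap\{\lambda=t\}$ has an irreducible component $F\ni z$ of positive dimension. The set $F\cap\{\|u\|\le t\}$ is compact. By the maximum principle there is a point $y=te+u\in F$ with $\|u\|=t$ and $|f(z)|\le|f(y)|$. We have $\|y\|=t$, and $\dim S(y)<\dim S(z)$ by Lemma~\ref{lem:smaller}. So the inductive hypothesis applies to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:basic} we may assume that $V$ is a Carath\'eodory set, and we may move any of its points to $0$. Recall that, by Cartan's Theorem A, an analytic subset of $\Omega$ is the common zero set of the holomorphic functions in $\Omega$ which vanish on it.

\emph{Irreducibility.} Let $0$ lie on exactly one irreducible component $M$ of $V$. Every disc $\phi$ from Proposition~\ref{prop:max} lies in $M$. So a holomorphic function vanishing on $M$ vanishes on $V$, and $V=M$. Put $d=\dim V$. We may assume that $d\ge1$.

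\emph{Smoothness.} Let $0\in V$ be arbitrary and let $C_0$ be the tangent cone of $V$ at $0$. It is an algebraic cone of dimension $d$ (see \cite{Chi}, \S8). We show that it contains all limits of secants, i.e., Whitney's cone $C_5$ (see \cite{Chi}, \S9). Let $y_k\ne y_k'$ be points of $V$ tending to $0$, and let $(y_k'-y_k)/\|y_k'-y_k\|\to v$. Put $z_k=g_{y_k}^{-1}(y_k')$ and $t_k=\|z_k\|$. Since $g_{y_k}\to\id$, we have $t_k\to0$ and $z_k/t_k\to v$.

Let $P$ be a homogeneous polynomial vanishing on $C_0$. Proposition~\ref{prop:max} gives discs $\phi_k:\DD\to g_{y_k}^{-1}(V)$ with $\phi_k(0)=0$ and
$$
|P(z_k/t_k)|\le|P(\phi_k(t_k)/t_k)|.
$$
By the Schwarz lemma $\|\phi_k(\lambda)\|\le|\lambda|$. So a subsequence converges to a disc $\phi:\DD\to V$ with $\phi(0)=0$, and along it $\phi_k(t_k)/t_k\to\phi'(0)\in C_0$. Therefore $P(v)=0$, and hence $v\in C_0$.

Choose a linear map $\pi:Z\to\CC^d$ with $\ker\pi\cap C_0=\{0\}$. By what we have just proved, $\pi$ is injective on $V$ near $0$. It is thus a one-sheeted branched covering of a neighbourhood of $0\in\CC^d$, and its inverse is holomorphic by Riemann's removable singularity theorem. So $V$ is smooth at $0$.

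\emph{Geodesics.} Let $0,z\in V$, $z\ne0$, and use the notation of the proof of Proposition~\ref{prop:max}. If $\dim_zY=1$, then Proposition~\ref{prop:curve} gives a geodesic in $V$ through $0$ and $z$. For $d=1$ this is the only case, and the geodesic equals $V$.

Assume that $\dim_zY\ge2$ and that $\Omega$ has rank at most two. If $y=te+u\in F$ and $\|u\|=t$, then $S(y)=\CC y$, so $\CC y\cap\Omega\subset V$ by Lemma~\ref{lem:measure}. Let $f$ be holomorphic in $\Omega$ and vanish on $V$, and let $\zeta\in\DD$. The function $y\mapsto f(\zeta y/t)$ vanishes on $F\cap\{\|u\|=t\}$. By the maximum principle it vanishes at $z$. So the geodesic $\zeta\mapsto\zeta z/t$ lies in $V$.
\end{proof}

\section{The properties of surfaces in the domain $L_3$}
In this section $n=3$. By a \emph{circle} we mean a smooth plane conic contained in $Q$. The following lemma is a complex version of a classical fact: a point of a surface which lies on infinitely many of its circles is umbilic (for the contact of real surfaces with circles see \cite{Mon}). We include the proof.

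\begin{lemma}\label{lem:circles}
Let $\Sigma$ be a germ of a smooth complex surface at $0\in\CC^3$, and let the form $v\bullet v$ be non-degenerate on $T=T_0\Sigma$. Assume that there are infinitely many circles through $\iota(0)$ whose germs at this point lie in $\iota(\Sigma)$. Then $\II(v)=(v\bullet v)\,\nu_0$ for $v\in T$, with a fixed $\nu_0\in\CC^3/T$.
\end{lemma}

\begin{proof}
Projection from $\infty$ shows that the circles through $\infty$ correspond to the affine lines $b+\CC v$ in $\CC^3$ with $v\bullet v\ne0$. Interchanging $\xi_0$ and $\xi_\infty$, we see that the circles through $\iota(0)$ are parametrized by
$$
\gamma(\zeta)=\frac{\zeta(v+\zeta b)}{(v+\zeta b)\bullet(v+\zeta b)},\qquad v\bullet v\ne0.
$$
Choose linear coordinates in which $w\bullet w=w_1w_2+w_3^2$ and $T=\{w_3=0\}$. Then $\Sigma$ is given by $w_3=\sum_{k\ge2}f_k(w_1,w_2)$, where $f_k$ is homogeneous of degree $k$. Write
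$$
f_2=Aw_1^2+Cw_1w_2+Bw_2^2.
$$
We have to show that $A=B=0$. By symmetry, suppose that $A\ne0$.

For a circle in $\Sigma$ we have $v\in T$. We may rescale $v$ and add a multiple of $v$ to $b$, so we take $v=(1,m,0)$ with $m\ne0$ and $b=(0,\beta,\kappa)$. Put $\mu=m+\beta\zeta$ and $\psi_k(\mu)=\mu^{1-k}f_k(1,\mu)$. Then
$$
\gamma(\zeta)=\frac{(\zeta,\ \zeta\mu,\ \kappa\zeta^2)}{\mu+\kappa^2\zeta^2},
$$
and the condition $\gamma(\zeta)\in\Sigma$ reads
$$
\kappa=\sum_{k\ge2}\zeta^{k-2}\psi_k(\mu)\Big(1+\frac{\kappa^2\zeta^2}{\mu}\Big)^{1-k}.
$$
The coefficients of $1$, $\zeta$ and $\zeta^2$ give $\kappa=\psi_2(m)$ and
\begin{gather}
\beta\psi_2'(m)+\psi_3(m)=0,\label{eq:first}\\
\tfrac12\beta^2\psi_2''(m)+\beta\psi_3'(m)+\psi_4(m)=\frac{\psi_2(m)^3}{m}.\label{eq:second}
\end{gather}
Thus a circle in $\Sigma$ is determined by $(m,\beta)$. Since $\psi_2(m)=A/m+C+Bm$, we have $\psi_2''(m)=2A/m^3\ne0$. So by \eqref{eq:second} at most two values of $\beta$ correspond to each $m$, and infinitely many values of $m$ occur.

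For all but at most two of them, \eqref{eq:first} gives $\beta=-\psi_3(m)/\psi_2'(m)$. With this $\beta$, equation \eqref{eq:second} is therefore an identity between rational functions of $m$. Let $m\to0$. We have $\psi_k=O(m^{1-k})$ and $\psi_2'\sim-A/m^2$, so $\beta$ is bounded and the left-hand side of \eqref{eq:second} is $O(m^{-3})$. The right-hand side is asymptotic to $A^3m^{-4}$. This is a contradiction.
\end{proof}

We apply the lemma to surfaces which contain the discs in their real tangent directions.

\begin{prop}\label{prop:surface}
Let $\Sigma$ be a two-dimensional complex submanifold of an open subset of $L_3$. Assume that for every $y\in\Sigma$ and every $x\in\RR^3$ tangent to $g_y^{-1}(\Sigma)$ at $0$ we have $g_y(\zeta x)\in\Sigma$ for all small $\zeta\in\CC$. Then $\Sigma$ is flat at every point.
\end{prop}

\begin{proof}
The hypothesis and the conclusion are invariant under automorphisms. Suppose that the conclusion fails. After shrinking $\Sigma$ we may assume that it is flat at no point.

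Let $T_y$ be the tangent plane of $g_y^{-1}(\Sigma)$ at $0$. Since $T_y\cap\overline{T_y}\ne\{0\}$, it contains a non-zero real vector. The second fundamental form vanishes on the real vectors of $T_y$, so $T_y\ne\overline{T_y}$. Hence these vectors form a real line. Locally it is spanned by a vector $x(y)$ which is real-analytic in $y$. We distinguish two cases; by conformality, the distinction is invariant under automorphisms.

\emph{Case 1: the form $v\bullet v$ is degenerate on every tangent plane of $\Sigma$.} We may assume that $0\in\Sigma$. Let $\Sigma=\{f=0\}$ near $0$, with $\nu=\nabla f(0)\ne0$. Then $\nabla f\bullet\nabla f=0$ on $\Sigma$. So $\nu\in T_0$, and differentiation gives $f''(0)(\nu,w)=0$ for $w\in T_0$. For $x=x(0)$ we also have $f''(0)(x,x)=0$. The vectors $\nu$ and $x$ span $T_0$, because $\nu\bullet\nu=0\ne x\bullet x$. Thus $f''(0)$ vanishes on $T_0$, and $\Sigma$ is flat at $0$, a contradiction.

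\emph{Case 2: the form is non-degenerate on some tangent plane.} We may assume that this happens at $0\in\Sigma$. Let $\Sigma=\{f=0\}$ near $0$, and let $s\mapsto y(s)$, $s\in\CC^2$, be a local holomorphic parametrization of $\Sigma$ with $y(0)=0$. Let $G(s)$ be the projective transformation inducing $g_{y(s)}$, and put $X(s)=x(y(s))$. Both are real-analytic in $s$. The map $G(s)$ preserves $Q$ and commutes with $\tau$. So for small $s$ and $\zeta$ we have
$$
G(s)\iota(0)=\iota(y(s)),\quad G(s)\infty=\tau\iota(y(s)),\quad f\big(\iota^{-1}G(s)\iota(\zeta X(s))\big)=0.
$$

Expand $G$ and $X$ in power series in $(s,\bar s)$ and replace $\bar s$ by an independent variable $t$. We get holomorphic maps $G(s,t)$ and $X(s,t)$. By the identity principle $G(s,t)$ preserves $Q$, and the three identities persist. The right-hand side of the second one becomes $\tau\iota(y(\bar t))$, which is holomorphic in $t$.

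Now put $s=0$. For small $t$ we have $X(0,t)\bullet X(0,t)\ne0$, so the closure of $\iota(\CC X(0,t))$ is a circle through $\iota(0)$ and $\infty$. Let $\Gamma_t$ be its image under $G(0,t)$. It is a circle through $\iota(0)$, its germ there lies in $\iota(\Sigma)$, and it passes through $\tau\iota(y(\bar t))$. The latter points fill a piece of a complex surface, so infinitely many of the circles $\Gamma_t$ are distinct.

By Lemma~\ref{lem:circles}, $\II(v)=(v\bullet v)\nu_0$ on $T_0$. Taking $v=x(0)$ we get $\nu_0=0$. So $\Sigma$ is flat at $0$, a contradiction.
\end{proof}

\section{Extension sets in $L_n$}
Let $V\subset L_n$ be a relatively polynomially convex Carath\'eodory set. By Theorem~\ref{thm:general} it is a connected submanifold. The slices determine the direction of its second fundamental form.

\begin{lemma}\label{lem:tangent}
Let $0\in V$, $E=T_0V$ and $R=E\cap\overline E$.
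\begin{enumerate}
\item $R\cap L_n\subset V$. In particular, $\II=0$ on $R$.
\item If $v\in E\setminus R$, then near $0$ the set $V\cap\spn\{v,\bar v\}$ is a smooth curve tangent to $v$.
\item If $V$ is not flat at $0$, then $\dim R\ge\dim E-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in E\cap\RR^n$ is non-zero, then $S(x)=\CC x$ by \eqref{eq:slice}. So $\CC x\cap L_n\subset V$ by Lemma~\ref{lem:measure}. The space $R$ is the complexification of $E\cap\RR^n$, and the identity principle applies.

(2) Since $\bar v\notin E$, we have $E\cap S(v)=\CC v$. By the implicit function theorem, the germ of $V\cap S(v)$ at $0$ is contained in a smooth curve tangent to $v$. By Lemma~\ref{lem:measure} it is the whole curve.

(3) By (1) and (2), for every $v\in E$ the class $\II(v)$ is a multiple of $\bar v+E$. Hence
$$
\II(v)\wedge(\bar w+E)=0\quad\text{in }\textstyle\bigwedge^2(\CC^n/E)
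$$
whenever $w=v\in E$. The left-hand side is a polynomial in $v$ and $\bar w$, so the equality holds for all $v,w\in E$. If $\II(v)\ne0$ for some $v$, then $(E+\overline E)/E\subset\CC\,\II(v)$. Thus $\dim(E+\overline E)\le\dim E+1$, which proves (3).
\end{proof}

Now we can pass to dimension three.

\begin{theorem}\label{thm:flat}
If $\dim V\ge2$, then $V$ is flat at every point.
\end{theorem}

\begin{proof}
Suppose that $0\in V$ and that $\II(v)\ne0$ for some $v\in E=T_0V$. By Lemma~\ref{lem:tangent}, $\bar v\notin E$ and $E$ contains a real vector $x\ne0$. The space
$$
U=\spn\{x,v,\bar v\}
$$
is three-dimensional and $\overline U=U$. After a real rotation we have $U=\CC^3\times\{0\}$, so $U$ is a subtriple and $U\cap L_n=L_3\times\{0\}$.

Since $E\cap U=\spn\{x,v\}$, the germ of $V\cap U$ at $0$ is contained in a smooth surface $\Sigma\subset U$ with this tangent plane. For every $\alpha\in\CC$ we have $v+\alpha x\in E\setminus R$ and $S(v+\alpha x)\subset U$. So, by Lemma~\ref{lem:tangent}, $V\cap U$ contains a smooth curve through $0$ tangent to $v+\alpha x$. A proper analytic subset of $\Sigma$ cannot contain all these curves. Therefore $V\cap U=\Sigma$ near $0$, and we shrink $\Sigma$ accordingly.

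Let $y\in\Sigma$. By (C), $g_y$ restricts to the corresponding automorphism of $L_3$. A real vector tangent to $g_y^{-1}(\Sigma)$ at $0$ is tangent to $g_y^{-1}(V)$. By Lemma~\ref{lem:tangent}(1), the disc in its direction lies in $g_y^{-1}(V)\cap U$. So $\Sigma$ satisfies the hypothesis of Proposition~\ref{prop:surface}, and it is flat at $0$.

On the other hand, a curve $\gamma$ in $\Sigma$ with $\gamma(0)=0$ and $\gamma'(0)=v$ has $\gamma''(0)\notin E$, because $\II(v)\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (4)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(2) is Lemma~\ref{lem:basic}.

(2)$\Rightarrow$(3). If $\dim V\le1$, use Theorem~\ref{thm:general}. Otherwise move a point of $V$ to $0$. By Theorem~\ref{thm:flat} and (D), $V=E\cap L_n$ for a subtriple $E$ of dimension $k\ge2$. By \eqref{eq:triple}, $(x\bullet z)\bar y\in E$ for all $x,y,z\in E$. So either $\overline E=E$, or the form $x\bullet z$ vanishes on $E$. In the first case a real rotation maps $V$ onto $L_k\times\{0\}$. In the second case an orthonormal basis of $E$ has the form $(x_j+iy_j)/\sqrt2$, where $x_1,y_1,\dots,x_k,y_k$ are orthonormal in $\RR^n$. Then a real orthogonal map takes $V$ onto $M_k$.

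(3)$\Rightarrow$(4). Points and complex geodesics are retracts. The remaining retractions are those of \cite{G-Z}. The coordinate projection onto $\CC^k\times\{0\}$ is the mean of two linear automorphisms, so by convexity it retracts $L_n$ onto $L_k\times\{0\}$. On $\CC^{2k}$ put $Jz=(z_2,-z_1,\dots,z_{2k},-z_{2k-1})$. Then $\frac12(\id-iJ)$ is again a mean of two linear automorphisms, and it retracts $L_{2k}$ onto $M_k$.
\end{proof}

\section{Extension sets in other symmetric domains}
The reducible domains of rank two are the products of two Euclidean balls. They can be treated by the same method.

\begin{theorem}\label{thm:product}
Every relatively polynomially convex extension set, or Carath\'eodory set, $V$ in $\Omega=\BB_m\times\BB_k$ is a retract.
\end{theorem}

\begin{proof}
Write $v=(v',v'')\in\CC^m\times\CC^k$ and $H(v)=|v'|^2-|v''|^2$. For $v\ne0$ we have $S(v)=\CC v$ if $H(v)=0$, and $S(v)=\CC v'\times\CC^k$ if $H(v)>0$. By Theorem~\ref{thm:general}, $V$ is a connected submanifold. Move a point of $V$ to $0$ and let $E=T_0V$.

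Assume first that $H|_E$ is indefinite for every choice of the point. By Lemma~\ref{lem:measure}, $V$ contains $\{v\in E\cap\Omega:H(v)=0\}$. This set contains a real hypersurface of $E$, so $E\cap\Omega\subset V$. Thus $V$ is flat everywhere, and by (D) it equals $E\cap\Omega$ with a subtriple $E$. For $v\in E$ we then have $\{v,v,v\}=(|v'|^2v',|v''|^2v'')\in E$. So $(v',0)\in E$ whenever $H(v)\ne0$, and hence always. Therefore $V$ is a product of linear sections of the two balls, which is a retract.

In the remaining case we may assume that $H\ge0$ on $E$. Then $v\mapsto v'$ maps $E$ isomorphically onto a subspace $E'\subset\CC^m$, and $E\cap S(v)=\CC v$ for $v\in E\setminus\{0\}$. By Lemma~\ref{lem:measure}, near $0$ the set $V\cap S(v)$ is a smooth curve tangent to $v$. For its points $z\ne0$ close to $0$ we have $S(z)=S(v)$. By Proposition~\ref{prop:curve}, the curve extends to a graph over $\CC v'\cap\BB_m$ contained in $V$.

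It follows that near $0$ the manifold $V$ is the graph of a holomorphic map $f$ on $E'$, and that on each line of $E'$ through $0$ this map extends to the whole disc, with values in $\BB_k$. By the Cauchy estimates, the homogeneous expansion of $f$ converges on $E'\cap\BB_m$, and its sum has values in $\BB_k$. By irreducibility $V$ is the graph of this sum. If $P$ is the orthogonal projection onto $E'$, then $z\mapsto(Pz',f(Pz'))$ is a retraction onto $V$.
\end{proof}

In rank two there remain the balls of $2\times n$ matrices with $n\ge3$, the ball of skew-symmetric $5\times5$ matrices, and the exceptional domain of dimension $16$. For these we prove only Theorem~\ref{thm:general}. None of them is of tube type, and for domains of tube type the picture is complete.

\begin{corollary}
Let $\Omega$ be a bounded symmetric domain of tube type. All relatively polynomially convex Carath\'eodory sets in $\Omega$ are retracts if and only if $\Omega$ has rank at most two.
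\end{corollary}

\begin{proof}
The domains of tube type and rank at most two are $\DD$ and the Lie balls, so Theorems~\ref{thm:main} and~\ref{thm:general} apply. If the rank is at least three, then $\Omega$ has a linear section isometric to $\DD^3$. By \cite{K-Z}, the algebraic surface
$$
\{z\in\DD^3:z_1+z_2+z_3=z_1z_2+z_1z_3+z_2z_3\}
$$
is a Carath\'eodory set in $\DD^3$ and is not a retract of $\DD^3$. Hence it is a Carath\'eodory set in $\Omega$ and is not a retract of $\Omega$.
\end{proof}

\begin{remark}\label{rem:grid}
Relative polynomial convexity cannot be replaced by analyticity, even in the bidisc. Phenomena of this kind go back to N.~Sibony \cite{Sib}; here is a simple example. Take a closed discrete set $A\subset\DD$ such that $\|f\|_A=\|f\|_\DD$ for all $f\in H^\infty(\DD)$, and put $V=(A\times\DD)\cup(\DD\times A)$.

Let $f$ be bounded and holomorphic on $V$. The holomorphic map $\Phi:\DD\to\ell^\infty(A)$, $\Phi(w)=(f(a,w))_{a\in A}$, sends $A$ into the closed subspace $H^\infty(\DD)|_A$. A bounded holomorphic function vanishing on $A$ is zero, so $\Phi$ sends all of $\DD$ into this subspace. Identify the subspace isometrically with $H^\infty(\DD)$. Then $F(z,w)=\Phi(w)(z)$ is a norm-preserving extension of $f$. So the singular curve $V$ is an extension set.
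\end{remark}

\end{document}
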